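\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Vm}{V_{\mathrm{mars}}}
\newcommand{\fh}{\hat f^{d,s}_{n,V}}
\newcommand{\RF}{\mathcal R_F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Minimax Risk of MARS via LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
MARS via LASSO is a nonparametric regression method proposed by Ki, Fang and Guntuboyina. It fits combinations of products of at most $s$ ReLU functions of $d$ covariates by least squares under a variation constraint. The known upper and lower bounds on its risk differ by powers of $\log n$, and the upper bounds need a lattice design or a bounded design density. We prove a risk bound for every fixed design. A minimax lower bound matches it, up to a factor depending only on $s$, for all values of the sample size, dimension, constraint level and noise level. For $s\ge2$ the resulting rate is $n^{-4/5}(\log n)^{(4s-3)/5}$. The estimator also attains this rate under random designs with an arbitrary distribution. We further show that errors with $q$ moments suffice if $q>15/7$ and do not suffice if $q<15/7$. The lower bounds use the recent solution of the small ball problem for the Brownian sheet.
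\end{abstract}

\section{Introduction}

We study the accuracy of the lasso version of multivariate adaptive regression splines \citep{F91} introduced by \citet{KFG}. The data follow the model
\[
y_i=f^*(x^{(i)})+\xi_i,\qquad i=1,\dots,n,
\]
where $x^{(i)}\in[0,1]^d$, $n\ge2$, and the errors $\xi_i$ are independent with mean zero. Fix an interaction order $s\le d$. For $S\subseteq[d]:=\{1,\dots,d\}$ and $t\in[0,1]^S$, let
\[
K_{S,t}(x)=\prod_{j\in S}(x_j-t_j)_+ .
\]
Let $\A$ be the span of the monomials $\prod_{j\in S}x_j$ with $|S|\le s$. Its dimension is
\[
p:=\sum_{j=0}^s\binom dj .
\]
The method works with functions of the form
\begin{equation}\label{eq:form}
f=a+\sum_{1\le|S|\le s}\int K_{S,t}\,d\nu_S(t),
\end{equation}
where $a\in\A$ and $\nu_S$ is a finite signed measure on $[0,1)^S\setminus\{\mathbf 0\}$. The complexity of $f$ is the sum of the total variations, $\Vm(f)=\sum_S\|\nu_S\|$. If $f$ is given by \eqref{eq:form} with measures on all of $[0,1]^S$, then $\Vm(f)\le\sum_S\|\nu_S\|$. We write $\F(V)$ for the class of functions \eqref{eq:form} with $\Vm(f)\le V$. The estimator $\fh$ is any least squares estimator over $\F(V)$.

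\citet{KFG} showed that $\fh$ exists and proved three bounds for $f^*\in\F(V)$. For lattice designs and sub-Gaussian errors, the risk is $O(n^{-4/5}(\log n)^{(6s-3)/5})$ (their Theorem 3.1). For random designs with a bounded density and errors with slightly more than five moments, the loss is $O_\P(n^{-4/5}(\log n)^{(8s-8)/5})$ (their Theorem 3.5). The minimax risk under random designs is at least of order $n^{-4/5}(\log n)^{(4s-4)/5}$ (their Theorem 3.9). The constants in both upper bounds depend on $d$ in an unspecified way.

Our goal is to find the true order of the risk. Let
\[
\gamma_1=0,\qquad \gamma_s=\frac{4s-3}{5}\quad(s\ge2),
\]
and, for a noise level $\sigma$, define
\begin{equation}\label{eq:Delta}
\Delta=\frac{\sigma^2p}{n}+p^{\frac35}\Big(\frac{\sigma^2V^{\frac12}}{n}\Big)^{\frac45}\Big[\log\Big(2+\frac{Vn^{\frac12}}{\sigma p}\Big)\Big]^{\gamma_s}.
\end{equation}
Our main result is that $\fh$ has risk at most $C_s\min\{\sigma^2,\Delta\}$ on \emph{every} fixed design, and that there are designs on which no estimator does better than $c_s\min\{\sigma^2,\Delta\}$. This holds for all $n,d,V$ and $\sigma$, with constants depending only on $s$. For $s\ge2$, therefore, none of the three earlier exponents is sharp. For pairwise interactions, the earlier upper exponents were $9/5$ and $8/5$, the lower one was $4/5$, and the true one is $1$. Since $p$ is of order $d^s$, the formula also shows that the nonparametric term grows with the dimension as $d^{3s/5}$, apart from the logarithm.

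We prove three further results. First, on regular lattices the exponent $\gamma_s$ is sharp when $d<5s$, while for $d\ge5s$ the exact rate is $n^{s/d-1}$. Second, under random designs the rate $n^{-4/5}(\log n)^{\gamma_s}$ holds with no assumption on the distribution of the covariates, and it is minimax when the density is bounded above and below. Third, the number of error moments that the estimator needs is $15/7$ rather than five.

Our upper bounds use only standard probability inequalities. Our lower bounds use one deep result, the entropy estimate quoted as Theorem~\ref{thm:MT}. For $s\ge3$, \citet{MT} recently derived it from the work of \citet{BNU}.

Section~\ref{sec:risk} states the results, and Section~\ref{sec:related} compares them with earlier work. The proofs are in Appendix~\ref{sec:proofs}.

\section{Risk Analysis}\label{sec:risk}

We treat fixed designs first and random designs second. The symbols $c_s$ and $C_s$ denote positive constants that depend only on $s$ and may change between occurrences. Errors are called $\sigma$-sub-Gaussian if $\E e^{\lambda\xi_i}\le e^{\sigma^2\lambda^2/2}$ for all real $\lambda$.

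\subsection{Fixed Design}

Here $x^{(1)},\dots,x^{(n)}$ are arbitrary points of $[0,1]^d$, and repetitions are allowed. We put $\|f\|_n^2=n^{-1}\sum_if(x^{(i)})^2$ and $\RF(\hat f,f^*)=\E\|\hat f-f^*\|_n^2$.

\begin{theorem}\label{thm:upper}
Suppose that the errors are $\sigma$-sub-Gaussian. For every design and every $f^*\in\F(V)$,
\[
\RF(\fh,f^*)\le\min\{\sigma^2,\,C_s\Delta\}.
\]
More generally, if $\hat f$ is a least squares estimator over a convex set $\mathcal C\subseteq\F(V)$, then for every function $f^*$,
\[
\RF(\hat f,f^*)\le\inf_{f_0\in\mathcal C}\|f_0-f^*\|_n^2+C_s\Delta .
\]
\end{theorem}

The second statement covers the approximate estimator of \citet{KFG}, whose knots lie on a grid of mesh at most $1/N$. They show that the infimum is then at most $4V^2/N^2$ for $f^*\in\F(V)$.

The main ingredient in the proof is the following decomposition, which holds for an arbitrary measure. Throughout the paper, $w_j:=(j+1)^{s-1}$.

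\begin{proposition}\label{prop:dec}
Let $Q$ be a probability measure on $[0,1]^d$ and let $\ell\ge0$ be an integer. There are a linear space of functions $\cE\supseteq\A$ and finite symmetric sets of functions $\G_j$, $j>\ell$, such that
\[
\dim\cE\le C_sp2^\ell w_\ell,\qquad |\G_j|\le p2^{s(j+1)+1},
\]
every $g\in\G_j$ satisfies
\[
\|g\|_\infty\le2^{-j}w_j,\qquad \|g\|_{L^2(Q)}^2\le4^{-\ell}2^{-j}w_j,
\]
and $\F(V)\subseteq\cE+V\sum_{j>\ell}\operatorname{conv}(\G_j)$ for every $V>0$.
\end{proposition}

The exponent $\gamma_s$ can be read off from this result. Fix $d$ and $s\ge2$, and let $N=2^\ell w_\ell$. Fitting the space $\cE$ costs about $N/n$. The remaining functions have norm about $N^{-3/2}(\log N)^{2s-2}$, and maximizing the noise over them adds a factor $(\log N/n)^{1/2}$. The two costs balance at $N\asymp n^{1/5}(\log n)^{\gamma_s}$.

The next result shows that Theorem~\ref{thm:upper} is optimal over the whole range of the parameters. In all our lower bounds on minimax risks, the errors are $N(0,\sigma^2)$.

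\begin{theorem}\label{thm:lowerfixed}
For all $n,d,s,V$ and $\sigma$, there is a design for which
\[
\inf_{\hat f}\sup_{f^*\in\F(V)}\RF(\hat f,f^*)\ge c_s\min\{\sigma^2,\Delta\}.
\]
In fact, $n$ independent uniform points form such a design with probability at least $1/2$.
\end{theorem}

A lattice has few distinct values in each coordinate, so it can be easier than the worst design. We next find out when this happens for regular lattices.

\begin{theorem}\label{thm:lattice}
Fix $d,s,V$ and $\sigma$. Let the design be $\{0,1/M,\dots,(M-1)/M\}^d$, so that $n=M^d$, and let the errors be $N(0,\sigma^2)$. As $M\to\infty$, the minimax risk over $\F(V)$ and the maximal risk of $\fh$ over $\F(V)$ are both of order
\[
n^{-\frac45}(\log n)^{\gamma_s}\quad\text{if }d<5s,\qquad\qquad n^{\frac sd-1}\quad\text{if }d\ge5s .
\]
\end{theorem}

We now drop the sub-Gaussian assumption.

\begin{theorem}\label{thm:heavy}
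Let $2\le q\le3$ and suppose that $\E|\xi_i|^q\le\sigma^q$ for all $i$. For every design and every $f^*\in\F(V)$,
\[
\RF(\fh,f^*)\le Cn^{-\frac45}(\log n)^{\gamma_s}+Cn^{-\frac{3(q-1)}{2q}}(\log n)^{C}.
\]
Conversely, for every large $n$ there are a design and i.i.d.\ errors with $\E|\xi_i|^q=\sigma^q$ such that
\[
\RF(\fh,0)\ge cn^{-\frac{3(q-1)}{2q}}.
\]
The positive constants $c$ and $C$ depend only on $d,q,V$ and $\sigma$.
\end{theorem}

The two powers of $n$ agree at $q=15/7$. Hence $\fh$ keeps its sub-Gaussian rate for every $q>15/7$, and it can be slower by a power of $n$ for every $q<15/7$. At $q=15/7$ itself we determine the rate only up to logarithmic factors.

\subsection{Random Design}

Now the design points are i.i.d.\ variables $X^{(i)}$ with law $P$ on $[0,1]^d$, independent of the errors. The loss is $\|\hat f-f^*\|_{P}^2=\int(\hat f-f^*)^2\,dP$.

\begin{theorem}\label{thm:random}
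Suppose that $f^*\in\F(V)$.
\begin{itemize}
\item[(i)] If $P$ is arbitrary and $\sup_i\E|\xi_i|^q<\infty$ for some $q>15/7$, then
\[
\|\fh-f^*\|_P^2=O_\P\big(n^{-\frac45}(\log n)^{\gamma_s}\big).
\]
\item[(ii)] Suppose that $P$ has a density $p_0\ge b>0$, the errors are $\sigma$-sub-Gaussian, and $n\ge C_s(p/b)\log n$. On an event that is determined by the design and has probability at least $1-n^{-10}$,
\[
\E\big[\|\fh-f^*\|_P^2\,\big|\,X^{(1)},\dots,X^{(n)}\big]\le C_s\Delta+C_sV^2\Big(\frac{p(\log n)^{2s-1}}{bn}\Big)^2 .
\]
\item[(iii)] If also $p_0\le B$, then $\E\|\fh-f^*\|_P^2\le Cn^{-4/5}(\log n)^{\gamma_s}$ for $n\ge n_0$, where $C$ and $n_0$ depend only on $d,V,\sigma,b$ and $B$.
\end{itemize}
\end{theorem}

Our last result is the corresponding lower bound.

\begin{theorem}\label{thm:lowerrandom}
Suppose that $P$ has a density with $0<b\le p_0\le B$. For all $n,d,s,V$ and $\sigma$,
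\[
\mathfrak M^{d,s}_{n,V}:=\inf_{\hat f}\sup_{f^*\in\F(V)}\E\|\hat f-f^*\|_P^2\ge c_s\,\frac bB\,\Delta .
\]
\end{theorem}

Together with Theorem~\ref{thm:random}(iii), this gives $\mathfrak M^{d,s}_{n,V}\asymp n^{-4/5}(\log n)^{\gamma_s}$ for fixed $d,V$ and $\sigma$, which closes the gap left by \citet{KFG}. When $d$ and $V/\sigma$ grow with $n$, the bound in Theorem~\ref{thm:random}(ii) is of order $\Delta$ as long as its second term does not dominate. We do not claim that the second term is sharp. Some such term is needed, because sampling causes an error even when $\sigma=0$.

\section{Related Work}\label{sec:related}

For $d=1$, the rate $n^{-4/5}$ goes back to \citet{MvdG}. \citet{ST} studied additive models with growing $d$, with the variation of each component bounded separately. \citet{KG} proved the rate $n^{-4/5}(\log n)^{(6s-3)/5}$ on lattices for totally concave regression, a shape-constrained relative of $\fh$.

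The closest results on the approximation side concern the entropy of periodic functions whose mixed derivative is bounded in $L^1$. \citet{KT} found its order in two dimensions. \citet{MT} did so in all dimensions, by duality from an upper bound of \citet{Bel} and a lower bound of \citet{BNU}. The exponent $\gamma_s$ is the one that this entropy predicts. On lattices and for fixed $d$, an upper bound with this exponent could be obtained by inserting their estimate into the proof of \citet{KFG}. However, their estimate is for Lebesgue measure in a fixed dimension. It does not control arbitrary designs or the dependence on $d$, which Proposition~\ref{prop:dec} does.

Several of our tools are familiar. Removing a low-dimensional space before bounding the noise was used for graph trend filtering by \citet{WSST}. The quantity $Z$ in Appendix~\ref{sec:pfupper} is an offset complexity in the sense of \citet{LRS}. We bound it by Maurey's empirical method \citep{Pis}, which \citet{Bellec} applied to localized widths of convex hulls.

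For heavy-tailed errors, \citet{HW} showed that an entropy bound of order $\epsilon^{-1/2}$ alone calls for five moments. This is the source of the assumption in \citet{KFG}. \citet{KP} showed that the local structure of a class can reduce the requirement. Theorem~\ref{thm:heavy} locates the threshold for the present class.

\appendix
\section{Proofs}\label{sec:proofs}

We write $|\cdot|$ and $\ip\cdot\cdot$ for the Euclidean norm and inner product. When applying them to a function, we identify it with its vector of values at the design points, so that $|f|^2=n\|f\|_n^2$. The norm $\|\cdot\|_r$ is that of $L^r$ for Lebesgue measure. We often use the inequality $w_j\le w_\ell w_{j-\ell}$ for $j\ge\ell$. We also put
\[
z=\frac{V\sqrt n}{\sigma p},\qquad k_*=z^{2/5}[\log(2+z)]^{\gamma_s},\qquad\text{so that}\quad\Delta=\frac{\sigma^2p}{n}(1+k_*).
\]
The lemmas stated along the way are proved in Appendix~\ref{sec:lemmas}.

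\subsection{Proof of Proposition~\ref{prop:dec}}

In the orthonormal Haar basis of $L^2[0,1]$, give level $0$ to the constant function, and level $j\ge1$ to the $2^{j-1}$ functions whose support has length $2^{1-j}$. The indicator of $[0,x]$ has at most one nonzero coefficient of level $j$, and its modulus is at most $2^{-j/2}$. Each coefficient of level $j$ is a continuous function of $x$ that is affine between consecutive multiples of $2^{-j}$. The same holds for the indicator of $[t,1]$.

Define the level of a tensor product of Haar functions on $[0,1]^S$ as the sum of the levels of its factors. Let $\phi_{S,j}(x)$ and $\psi_{S,j}(t)$ be the vectors of level $j$ coefficients of the indicators of $\prod_{k\in S}[0,x_k]$ and $\prod_{k\in S}[t_k,1]$. There are at most $w_j$ ways to distribute the level $j$ among the factors. Hence these vectors have at most $2^jw_j$ entries, and
\begin{equation}\label{eq:haar}
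|\phi_{S,j}(x)|^2\le2^{-j}w_j,\qquad|\psi_{S,j}(t)|^2\le2^{-j}w_j .
\end{equation}
The two boxes intersect in a set of volume $K_{S,t}(x)$. By Parseval's identity, the function \eqref{eq:form} therefore has the uniformly convergent expansion
\begin{equation}\label{eq:expand}
f(x)=a(x)+\sum_S\sum_{j\ge0}\ip{\phi_{S,j}(x)}{\beta_{S,j}},\qquad\beta_{S,j}=\int\psi_{S,j}\,d\nu_S .
\end{equation}

For $j>\ell$, the matrix $\int\phi_{S,j}\phi_{S,j}^{T}\,dQ$ has trace at most $2^{-j}w_j$. Let $U_{S,j}$ be the orthogonal projection onto its eigenvectors with eigenvalue greater than $4^{-\ell}$. The rank of $U_{S,j}$ is at most $4^\ell2^{-j}w_j$. Let $\cE$ be spanned by $\A$, the entries of $\phi_{S,j}$ for $j\le\ell$, and the entries of $U_{S,j}\phi_{S,j}$ for $j>\ell$. Then
\[
\dim\cE\le p\Big(1+\sum_{j\le\ell}2^jw_j+\sum_{j>\ell}4^\ell2^{-j}w_j\Big)\le C_sp2^\ell w_\ell .
\]
Let $\G_j$ consist of the functions
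\[
x\mapsto\pm\ip{\phi_{S,j}(x)}{(I-U_{S,j})\psi_{S,j}(t)},\qquad1\le|S|\le s,\quad t\in[0,1]^S\cap2^{-j}\mathbb Z^S .
\]
The bounds on $|\G_j|$ and $\|g\|_\infty$ follow by counting and from \eqref{eq:haar}. By the choice of $U_{S,j}$, we have $\|g\|_{L^2(Q)}^2\le4^{-\ell}|\psi_{S,j}(t)|^2\le4^{-\ell}2^{-j}w_j$.

On each dyadic cube of side $2^{-j}$, the map $\psi_{S,j}$ is affine in each coordinate. Thus every $\psi_{S,j}(t)$ is a convex combination of the values of $\psi_{S,j}$ at grid points. It follows that $\sum_S\ip{\phi_{S,j}}{(I-U_{S,j})\beta_{S,j}}\in V\operatorname{conv}(\G_j)$ when $f\in\F(V)$. The rest of the expansion \eqref{eq:expand} lies in $\cE$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:pfupper}

For $\eta\in\R^n$, define
\[
Z(\eta,V)=\sup_{f\in\F(V)}\big\{2\ip\eta f-|f|^2\big\}.
\]
This is a convex function of $\eta$. Let $\hat f$ be a least squares estimator over a convex set $\mathcal C\subseteq\F(V)$, and let $f_0\in\mathcal C$. Since $\ip{y-\hat f}{f_0-\hat f}\le0$,
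\begin{equation}\label{eq:basic}
|\hat f-f^*|^2-|f_0-f^*|^2\le2\ip\xi{\hat f-f_0}-|\hat f-f_0|^2\le Z(\xi,2V).
\end{equation}
If $\Pi_L$ is the projection onto the span $L\subseteq\R^n$ of $\F(V)$, then $Z(\xi,2V)\le|\Pi_L\xi|^2$. Hence, for $f^*\in\F(V)$,
\begin{equation}\label{eq:dim}
\RF(\fh,f^*)\le\sigma^2\dim(L)/n\le\sigma^2 .
\end{equation}

For the main bound we use the following lemma. Its hypothesis is weaker than sub-Gaussianity, which will matter for Theorem~\ref{thm:heavy}. Let $\kappa_\ell=\ell+1$ if $s\ge2$, and $\kappa_\ell=1$ if $s=1$.

\begin{lemma}\label{lem:offset}
There is a constant $A_s$ with the following property. Apply Proposition~\ref{prop:dec} to the empirical measure of the design. Let $\Pi$ be the orthogonal projection of $\R^n$ onto $\cE$, and let
\[
\mathcal U=\Big\{u\in\R^n:|u_i|\le A_sV\big(2^{-\ell}w_\ell+(n\Pi_{ii}8^{-\ell}w_\ell)^{1/2}\big)\text{ for all }i\Big\}.
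\]
Let $\eta$ have independent centered coordinates with variances at most $\sigma^2$, and suppose that $\E e^{\ip\eta u/\sigma^2}\le e^{|u|^2/(2\sigma^2)}$ for all $u\in\mathcal U$. Then
\[
\E Z(\eta,V)\le C_s\sigma^2p\big(2^\ell w_\ell+z^216^{-\ell}\kappa_\ell\big).
\]
\end{lemma}

Choose the smallest $\ell\ge0$ with $32^\ell w_\ell/\kappa_\ell\ge z^2$. Then $z^216^{-\ell}\kappa_\ell\le2^\ell w_\ell$. If $\ell=0$, then $2^\ell w_\ell=1$. If $\ell\ge1$, minimality gives $32^\ell w_\ell/\kappa_\ell\le C_sz^2$ and $\ell+1\le C_s\log(2+z)$, so that
\[
2^\ell w_\ell\le C_sz^{2/5}w_\ell^{4/5}\kappa_\ell^{1/5}=C_sz^{2/5}(\ell+1)^{\gamma_s}\le C_sk_* .
\]
Thus, whenever the hypothesis of the lemma holds for this $\ell$,
\begin{equation}\label{eq:Zbound}
\E Z(\eta,V)\le C_sn\Delta .
\end{equation}
The hypothesis always holds for $\sigma$-sub-Gaussian errors. Doubling $V$ changes $\Delta$ by a factor of at most $C_s$. The theorem now follows from \eqref{eq:basic}, \eqref{eq:dim} and \eqref{eq:Zbound}. \qed

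\subsection{Proofs of Theorems~\ref{thm:lowerfixed}, \ref{thm:lattice} and~\ref{thm:lowerrandom}}

Let
\[
\theta=\tfrac52\gamma_s,\qquad\delta_k=k^{-2}(\log2k)^{\theta}.
\]
Thus $\theta=2s-3/2$ for $s\ge2$. Let $F(x)=1+2\sum_{m\ge1}m^{-2}\cos(2\pi mx)$. Let $\mathbf W$ be the class of periodic functions $x\mapsto\int_{[0,1]^s}\prod_jF(x_j-t_j)\varphi(t)\,dt$ with $\|\varphi\|_1\le1$. Write $\varepsilon_k(\mathbf W,L^r)$ for the infimum of the radii for which $2^k$ balls of $L^r([0,1]^s)$ cover $\mathbf W$.

\begin{theorem}[\citealp{MT}, Theorem 3.2, with smoothness $2$]\label{thm:MT}
For $r\in\{2,4\}$ and all $k\ge1$, we have $c_s\delta_k\le\varepsilon_k(\mathbf W,L^r)\le C_s\delta_k$.
\end{theorem}

The cited theorem is stated for $s\ge2$. The case $s=2$ is due to \citet{KT}, and the case $s=1$ to \citet{BS}.

Let $\mathcal D^0$ be the set of functions $g=\int K_{[s],t}\,d\nu(t)$ on $\R^s$, with $\nu$ a signed measure on $[0,1]^s$ and $\|\nu\|\le1$, that vanish outside $[0,1]^s$ and integrate to zero in each variable. Theorem~\ref{thm:MT} gives the following packing.

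\begin{lemma}\label{lem:pack}
For every integer $k\ge1$, there is a finite set $\mathcal S_k\subseteq\mathcal D^0$ with $|\mathcal S_k|\ge e^k$ such that $\|g\|_4\le C_s\delta_k$ and $\|g-g'\|_2\ge c_s\delta_k$ for all distinct $g,g'\in\mathcal S_k$.
\end{lemma}

We use three standard facts; see \citet[Chapter 2]{Tsy} for the lemmas of Assouad and Fano. Below, $\|\cdot\|$ is $\|\cdot\|_n$ for fixed designs and $\|\cdot\|_P$ for random designs. In both cases the Kullback divergence between the laws of the data under $f$ and $f'$ is $n\|f-f'\|^2/(2\sigma^2)$.
\begin{itemize}
\item[(A)] (Assouad.) If $e_1,\dots,e_m$ are orthonormal, $\epsilon\le\sigma/(2\sqrt n)$, and all sums $\sum_i\pm\epsilon e_i$ lie in $\F(V)$, then the minimax risk is at least $cm\epsilon^2$ for a universal $c>0$.
\item[(B)] (Fano.) Let $\cH\subseteq\F(V)$ have at least $e^L$ elements, where $L\ge2$. If the elements are $\epsilon$-separated and the average of $n\|f\|^2/(2\sigma^2)$ over $\cH$ is at most $L/4$, then the minimax risk is at least $\epsilon^2/16$.
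\item[(C)] For $k\ge8$ and $D\ge1$, the product $\mathcal S_k^D$ contains $\lceil e^{kD/4}\rceil$ words, any two of which differ in at least $D/2$ places. Indeed, a greedy choice yields at least $2^{-D}|\mathcal S_k|^{D/2}$ such words.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:lowerrandom}]
Since $\A\subseteq\F(V)$, fact (A) gives the lower bound $c\sigma^2p/n$. This suffices if $k_*<8$.

Otherwise let $k$ be any integer with $8\le k\le k_*$. Let $D=\binom ds$, so that $D\le p\le2^sD$. Index the places of the words in (C) by the sets $S$ of size $s$. Let $\cH$ consist of the corresponding functions
\begin{equation}\label{eq:H}
f(x)=T\sum_{|S|=s}g_S(x_j,\,j\in S),\qquad T=\frac{c_1\sigma\sqrt{k/n}}{\delta_k},
\end{equation}
where $c_1>0$ is small. Because $k\le k_*$, we have $k^{5/2}(\log2k)^{-\theta}\le C_sz$. Hence
\[
\Vm(f)\le TD=\frac{c_1\sigma D}{\sqrt n}\,k^{5/2}(\log2k)^{-\theta}\le C_sc_1V,
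\]
and $\cH\subseteq\F(V)$ if $c_1\le1/C_s$. The terms in \eqref{eq:H} integrate to zero in each of their variables, so they are orthogonal in $L^2([0,1]^d)$. For distinct $f,f'\in\cH$, this gives
\begin{equation}\label{eq:Hnorms}
\|f\|_2^2\le C_sc_1^2\frac{\sigma^2kD}{n},\qquad\|f-f'\|_2^2\ge c_sc_1^2\frac{\sigma^2kD}{n}.
\end{equation}
Take $k=\lfloor k_*\rfloor$, and take $c_1^2$ to be a small multiple of $1/B$, the multiple depending only on $s$. Fact (B) with $L=kD/4$ gives the lower bound $c_s(b/B)\sigma^2kD/n\ge c_s(b/B)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lowerfixed}]
Draw the design uniformly at random. A nonzero polynomial vanishes only on a null set, so the restriction of $\A$ to the design almost surely has dimension $\min\{n,p\}$. Fact (A) then gives the lower bound $c\sigma^2\min\{1,p/n\}$.

Let $D=\binom ds$ and $k=\lfloor\min\{k_*,c_2n/D\}\rfloor$, where $c_2>0$ depends only on $s$ and is chosen below. If $k<8$, the bound just obtained suffices. Otherwise take $\cH$ as in \eqref{eq:H}.

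For distinct $f,f'\in\cH$, write $f-f'=T\sum_Su_S$ and expand the fourth power. The integral of $u_{S_1}u_{S_2}u_{S_3}u_{S_4}$ vanishes unless every coordinate in $S_1\cup\dots\cup S_4$ lies in at least two of the sets. In that case the union has at most $2s$ elements, and there are at most $C_sd^{2s}\le C_sD^2$ such quadruples. By H\"older's inequality, Lemma~\ref{lem:pack} and \eqref{eq:Hnorms},
\[
\|f-f'\|_4^4\le C_sT^4D^2\delta_k^4\le C_s\|f-f'\|_2^4 .
\]
The average of $n$ i.i.d.\ nonnegative variables $Y_i$ falls below $\E Y_1/2$ with probability at most $\exp(-n(\E Y_1)^2/(8\E Y_1^2))$ \citep{Mau}. Hence $\|f-f'\|_n^2\ge\frac12\|f-f'\|_2^2$ except with probability $e^{-c_3n}$, where $c_3>0$ depends only on $s$.

Choose $c_2=c_3$. There are at most $2e^{c_3n/2}$ pairs, and $k\ge8$ forces $c_3n\ge8$. So the inequality holds for all pairs except with probability $2e^{-4}<1/4$. By Markov's inequality, with probability at least $3/4$ the average of $\|f\|_n^2$ over $\cH$ is at most four times the first bound in \eqref{eq:Hnorms}. On the intersection of these two events, fact (B) with small $c_1$ gives the lower bound $c_s\sigma^2kD/n\ge c_s\min\{\sigma^2,\Delta\}$.
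\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
In this proof, constants may depend on $d,V$ and $\sigma$.

Suppose first that $d\ge5s$. Every element of $\F(V)$ is a sum of $\binom ds$ functions of $s$ coordinates, so \eqref{eq:dim} gives the upper bound $CM^s/n$. The functions
\[
e_i(x)=M^{s/2}\prod_{j=1}^s(1-|Mx_j-i_j|)_+,\qquad i\in\{1,\dots,M-1\}^s,
\]
are orthonormal for $\|\cdot\|_n$ and satisfy $\Vm(e_i)\le M^{s/2}(4M)^s$. Since $M^{5s/2}\le\sqrt n$, fact (A) applies with $\epsilon=c/\sqrt n$. It gives the lower bound $cM^s/n$.

Now suppose that $d<5s$. The upper bound is Theorem~\ref{thm:upper}. Fix $0<\epsilon<1/5$ with $1/(5s)+2\epsilon<1/d$, and put
\[
k=\lceil n^\epsilon\rceil,\qquad J=\big\lceil(n^{1/5}(\log n)^{\gamma_s}/k)^{1/s}\big\rceil,\qquad D=J^s .
\]
Then $kD\asymp n^{1/5}(\log n)^{\gamma_s}$ and $J/M=o(\delta_k)$. Index the places of the words in (C) by $i\in\{0,\dots,J-1\}^s$. Let $\cH$ consist of the functions
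\[
f(x)=T\sum_ig_i(Jx_1-i_1,\dots,Jx_s-i_s),\qquad T=\frac{c_1\sigma\sqrt{kD/n}}{\delta_k}.
\]
Each of the $D$ terms of the sum has complexity at most $J^s$. Hence
\[
\Vm(f)\le TD^2=c_1\sigma n^{-1/2}(kD)^{5/2}(\log2k)^{-\theta}\le Cc_1,
\]
which is at most $V$ for small $c_1$.

The terms are supported on cubes with disjoint interiors. If $g$ is an element of $\mathcal D^0$, or a difference of two elements, then
\[
\|g(Jx_1-i_1,\dots,Jx_s-i_s)\|_n^2=D^{-1}\|\bar g\|_2^2,
\]
where $\bar g$ is the step function on $\R^s$ that interpolates $g$ on a grid of mesh $J/M$. As $g$ is $2$-Lipschitz in each variable, $\|\bar g-g\|_2\le CJ/M=o(\delta_k)$. For large $n$ and distinct $f,f'\in\cH$, we get $\|f\|_n^2\le CT^2\delta_k^2$ and $\|f-f'\|_n^2\ge cT^2\delta_k^2$. Fact (B) with small $c_1$ gives the lower bound $ckD/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:heavy}}

Constants may depend on $d,q,V$ and $\sigma$. We may assume that $n$ is large, by \eqref{eq:dim}, and that $\sigma=1$, by scaling. Large errors will be handled by the following lemma.

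\begin{lemma}\label{lem:outlier}
Let $\eta$ have independent centered coordinates with variances at most $v$, and let $\E\max_i\eta_i^2\le\tau^2$. For every design and every integer $0\le\ell\le\log_2(4n)$,
\[
\E Z(\eta,V)\le C(\log n)^C\big(v2^\ell+(vn)^{1/2}8^{-\ell/2}+\tau2^{-\ell}\big).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound]
By \eqref{eq:basic} it suffices to bound $\E Z(\xi,2V)$, and we rename $2V$ as $V$. Let $\tau_1=n^{1/100}$, and let $\zeta_i$ be the centered version of $\xi_i\ind\{|\xi_i|\le\tau_1\}$.

Choose $\ell$ as in the proof of Theorem~\ref{thm:upper}, with $\sigma^2=18$. Then $2^\ell=n^{1/5+o(1)}$. Let $\Pi$ be the projection in Lemma~\ref{lem:offset}, and let $I=\{i:\Pi_{ii}>n^{-3/5}\}$. Since $\operatorname{tr}\Pi\le\dim\cE$, we have $|I|\le n^{4/5+o(1)}$. By convexity,
\begin{equation}\label{eq:three}
3Z(\xi,V)\le Z(3\zeta\ind_{I^c},V)+Z(3\zeta\ind_I,V)+Z(3(\xi-\zeta),V).
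\end{equation}

For the first term, note that $\E e^{3\lambda\zeta_i}\le e^{9\lambda^2}$ when $|\lambda|\le1/(6\tau_1)$, because $e^x\le1+x+x^2$ on $[-1,1]$. Every $u\in\mathcal U$ satisfies $|u_i|\le n^{-1/10+o(1)}$ for $i\notin I$. So the hypothesis of Lemma~\ref{lem:offset} holds with $\sigma^2=18$. By \eqref{eq:Zbound}, the first term has expectation at most $Cn^{1/5}(\log n)^{\gamma_s}$.

The second term can only increase if we delete the design points outside $I$. The variables $3\zeta_i$ are $3\tau_1$-sub-Gaussian by Hoeffding's lemma. Applying \eqref{eq:Zbound} to the smaller design bounds the expectation of this term by
\[
C\big(\tau_1^2+\tau_1^{8/5}|I|^{1/5}(\log n)^{\gamma_s}\big)=o(n^{1/5}).
\]

For the third term, let $\tau_m=2^{m-1}\tau_1$, and let $m_0=O(\log n)$ be the first index with $\tau_{m_0}\ge n^{1/q}$. Write $\xi-\zeta=\sum_{m\le m_0}\eta^{(m)}$. Here $\eta_i^{(m)}$ is the centered version of $\xi_i\ind\{\tau_m<|\xi_i|\le\tau_{m+1}\}$ for $m<m_0$, and of $\xi_i\ind\{|\xi_i|>\tau_{m_0}\}$ for $m=m_0$.

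The variances of the coordinates of $\eta^{(m)}$ are at most $v_m=\tau_m^{2-q}$. Also $\E\max_i(\eta_i^{(m)})^2\le16\tau_m^2$. This is clear for $m<m_0$, and for $m=m_0$ it follows from $nv_{m_0}\le\tau_{m_0}^2$. Apply Lemma~\ref{lem:outlier} to $3m_0\eta^{(m)}$, with $2^\ell$ within a factor of two of $\max\{(n/v_m)^{1/5},(\tau_m/v_m)^{1/2}\}$. As $\tau_1\le\tau_m\le2n^{1/q}$ and $2\le q\le3$,
\begin{align*}
\E Z(3m_0\eta^{(m)},V)&\le C(\log n)^C\big(v_m^{4/5}n^{1/5}+(\tau_mv_m)^{1/2}\big)\\
&\le C(\log n)^C\big(\tau_1^{-4(q-2)/5}n^{1/5}+n^{(3-q)/(2q)}\big).
\end{align*}
By convexity, the same bound holds for the third term of \eqref{eq:three}. If $q>2$, the first summand is $o(n^{1/5})$ even after multiplication by the logarithm. If $q=2$, it is smaller than the second summand. Dividing by $n$ completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound]
Take $x^{(i)}=(i/n,0,\dots,0)$ and $f^*=0$. On this axis, every element of $\F(V)$ has the form $a_0+a_1x+\int(x-t)_+\,d\nu(t)$ with $\|\nu\|\le V$. Let $\tau=n^{1/q}$, and let $\xi_i$ equal $\pm\tau$ with probability $1/(2n)$ each and zero otherwise. With probability bounded away from zero, exactly one error is nonzero, it equals $\tau$, and it occurs at a point $x_0\in[1/4,3/4]$. On this event $\hat f=\fh$ maximizes $2\tau f(x_0)-|f|^2$ over $\F(V)$.

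Let $r=(\tau/(nV))^{1/2}$, so that $r\to0$ and $nr\to\infty$. The function $f_1(x)=\frac V4(r-|x-x_0|)_+$ lies in $\F(V)$, and
\[
2\tau f_1(x_0)-|f_1|^2\ge\tfrac12\tau Vr-\tfrac3{16}nV^2r^3\ge\tfrac14\tau Vr .
\]
Hence $\hat f(x_0)\ge Vr/8$. The second difference of $(x-t)_+$ with step $h$ lies in $[0,|h|]$. Therefore, for $|h|\le r/8$,
\[
\hat f(x_0+h)+\hat f(x_0-h)\ge2\hat f(x_0)-V|h|\ge Vr/8 .
\]
Summing squares over the design points within $r/8$ of $x_0$ gives $\|\hat f\|_n^2\ge cV^2r^3=cV^{1/2}(\tau/n)^{3/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:random}}

We compare $\|\cdot\|_P$ with $\|\cdot\|_n$ and then apply the fixed design results conditionally on the design. Fix an integer $J\ge0$ and a number $\rho\ge0$. For $a\in\A$ and $\beta=(\beta_{S,j})_{j\le J}$, put
\[
f_{a,\beta}=a+\sum_S\sum_{j\le J}\ip{\phi_{S,j}}{\beta_{S,j}},\qquad\Gamma(a,\beta)=\|f_{a,\beta}\|_P^2+\rho|\beta|^2 .
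\]
Suppose that, for $P$-almost every $x$,
\begin{equation}\label{eq:lev}
f_{a,\beta}(x)^2\le\Lambda\,\Gamma(a,\beta)\quad\text{for all }(a,\beta).
\end{equation}
The quadratic forms $f_{a,\beta}(X^{(i)})^2+\rho|\beta|^2$ are i.i.d., have mean $\Gamma$, and are at most $(\Lambda+1)\Gamma$. Apply the matrix Chernoff inequality \citep[Theorem 1.1]{Tropp} on the quotient by the null space of $\Gamma$. It shows that the average of these forms is at least $\Gamma/2$ on an event $\Omega$ with
\[
\P(\Omega^c)\le C_sp2^Jw_J\exp\big(-n/(8(\Lambda+1))\big).
\]

For $f\in\F(2V)$, truncating \eqref{eq:expand} at level $J$ gives a function $f_{a,\beta}$. Bessel's inequality gives $|\beta|\le2V$, and \eqref{eq:haar} gives $\|f-f_{a,\beta}\|_\infty\le C_sV2^{-J}w_J$. Thus, on $\Omega$,
\begin{equation}\label{eq:iso}
\|f\|_P^2\le8\|f\|_n^2+C_sV^2\big(\rho+4^{-J}w_J^2\big)\quad\text{for all }f\in\F(2V).
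\end{equation}

\emph{Part (i).} The space $\A$ is finite-dimensional, so there is a constant $C_P$ such that $|a(x)|\le C_P\|a\|_P$ for all $a\in\A$ and all $x$ in the support of $P$. By Bessel's inequality, $\|f_{a,\beta}-a\|_\infty\le\sqrt p\,|\beta|$. Hence \eqref{eq:lev} holds with $\Lambda=C(1+1/\rho)$, where $C$ depends on $P$ and $d$. Take $\rho=n^{-9/10}$ and $J=\lceil\log_2n\rceil$. Then $\P(\Omega)\to1$, and the last term of \eqref{eq:iso} is $O(n^{-9/10})$. Theorem~\ref{thm:heavy}, applied with $\min\{q,3\}$, and Markov's inequality give the claim.

\emph{Part (ii).} Take $\rho=0$. Let $\mathcal V_{-1}$ be the constants, and for $j\ge0$ let $\mathcal V_j$ be the functions on $[0,1]$ that are affine on each dyadic interval of length $2^{-j}$. Let $\mathcal W_j$ be the orthogonal complement of $\mathcal V_{j-1}$ in $\mathcal V_j$. The sum of the squares of an orthonormal basis of $\mathcal V_j$ is at most $4\cdot2^j$, so the same is true for $\mathcal W_j$.

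Every $f_{a,\beta}$ lies in the orthogonal sum of the spaces $\bigotimes_{k\in S}\mathcal W_{j_k}$ with $|S|\le s$ and $\sum_kj_k\le J$. By the Cauchy--Schwarz inequality, $f_{a,\beta}(x)^2\le C_sp2^Jw_J\|f_{a,\beta}\|_2^2$ for almost every $x$. So \eqref{eq:lev} holds with $\Lambda=C_sp2^Jw_J/b$.

Let $J$ be the largest integer with $p2^Jw_J/b\le c_sn/\log n$, where $c_s$ is small. It exists by the assumption on $n$. Then $\P(\Omega^c)\le n^{-10}$ and $2^{-J}w_J\le C_sp(\log n)^{2s-1}/(bn)$. Now combine \eqref{eq:iso} with Theorem~\ref{thm:upper}.

\emph{Part (iii).} It remains to bound the contribution of $\Omega^c$. Let $m(x)\in\R^p$ be the vector of monomials spanning $\A$, and let $\mu$ be the smallest eigenvalue of $\sum_im(X^{(i)})m(X^{(i)})^T$. Write $\fh-f^*=a+h$ with $a\in\A$ and $\|h\|_\infty\le2V$. Projection onto a convex set is a contraction, so $|\fh-f^*|\le|\xi|$. Hence
\[
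\|\fh-f^*\|_P\le(p/\mu)^{1/2}\big(|\xi|+2V\sqrt n\big)+2V .
\]
For a block of $p$ observations, the determinant of the vectors $m(X^{(i)})$ is a nonzero polynomial in their coordinates. Since $p_0\le B$, its modulus is at most $t$ with probability at most $Ct^c$ \citep{CW}. Also, $\mu$ is at least a constant times the square of this determinant. Using $k$ disjoint blocks, we get $\P(\mu\le t)\le(Ct^{c/2})^k$. A fixed large $k$ gives $\E\mu^{-2}\le C$ for $n\ge kp$. By the Cauchy--Schwarz inequality, $\Omega^c$ contributes at most $Cn\P(\Omega^c)^{1/2}\le Cn^{-4}$ to the risk. \qed

\subsection{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:offset}]
Let $f\in\F(V)$ and $h=(I-\Pi)f$. Then
\begin{equation}\label{eq:split}
2\ip\eta f-|f|^2\le|\Pi\eta|^2+2\ip\eta h-|h|^2,
\end{equation}
and $\E|\Pi\eta|^2\le\sigma^2\dim\cE$. By Proposition~\ref{prop:dec}, $h=V\sum_{j>\ell}(I-\Pi)g_j$ with $g_j\in\operatorname{conv}(\G_j)$.

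We write $h$ as the mean of a random vector, and denote expectation over this auxiliary randomness by $\E'$. Let $\pi_j$, $j>\ell$, be probabilities proportional to $2^{-(j-\ell)/4}$. Pick $j$ with probability $\pi_j$, and then pick $g\in\G_j$ according to the weights in $g_j$. Set
\[
Y=V\pi_j^{-1}(I-\Pi)g .
\]
Then $\E'Y=h$ and
\[
\E'|Y|^2\le nV^2\sum_{j>\ell}\pi_j^{-1}4^{-\ell}2^{-j}w_j\le C_snV^28^{-\ell}w_\ell .
\]
Moreover, $|((I-\Pi)g)_i|\le\|g\|_\infty+\Pi_{ii}^{1/2}|g|$. So, for a suitable $A_s$, the vector $Y$ lies in $\mathcal U$ for every pair $(j,g)$.

Let $k=p2^\ell w_\ell/\kappa_\ell$, which is a positive integer. Draw $k$ independent pairs $(j,g)$, let $\mathbf m$ be the multiset they form, and let $Y_{\mathbf m}\in\mathcal U$ be the average of the corresponding vectors $Y$. Since $\E'Y_{\mathbf m}=h$ and $\E'|Y_{\mathbf m}|^2\le|h|^2+\E'|Y|^2/k$,
\begin{equation}\label{eq:maurey}
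2\ip\eta h-|h|^2\le\E'\big[2\ip\eta{Y_{\mathbf m}}-|Y_{\mathbf m}|^2\big]+C_snV^28^{-\ell}w_\ell/k .
\end{equation}

Give a pair $(j,g)$ the cost
\[
\lambda_j=(s(j+1)+1-\ell)\log2+(j-\ell)\ge1,
\]
and let $\lambda(\mathbf m)$ be the total cost of a multiset. We have $\lambda_j\le C_s(\kappa_\ell+j-\ell)$, so $\E'\lambda(\mathbf m)\le C_sk\kappa_\ell$. We also have $\sum_{j>\ell}|\G_j|e^{-\lambda_j}\le p2^\ell$. Summing over all multisets of size $k$,
\[
\sum_{\mathbf m}e^{-\lambda(\mathbf m)}\le\prod_{j>\ell}(1-e^{-\lambda_j})^{-|\G_j|}\le\exp(2p2^\ell).
\]
The random variable
\[
W=\sup_{\mathbf m}\big\{2\ip\eta{Y_{\mathbf m}}-|Y_{\mathbf m}|^2-2\sigma^2\lambda(\mathbf m)\big\}
\]
does not depend on $f$. The hypothesis on $\eta$ gives $\E e^{W/(2\sigma^2)}\le\sum_{\mathbf m}e^{-\lambda(\mathbf m)}$, so $\E W\le4\sigma^2p2^\ell$ by Jensen's inequality. By \eqref{eq:split} and \eqref{eq:maurey},
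\[
Z(\eta,V)\le|\Pi\eta|^2+W+C_s\sigma^2k\kappa_\ell+C_snV^28^{-\ell}w_\ell/k .
\]
Taking expectations and substituting the value of $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
By the lower bound in Theorem~\ref{thm:MT}, $\mathbf W$ contains $2^{4k}$ functions that are $c_s\delta_k$-separated in $L^2$. By the upper bound, $2^k$ balls of $L^4$ with radius $C_s\delta_k$ cover $\mathbf W$. One of these balls contains at least $8^k$ of the functions. Subtracting one of them from each and halving, we obtain at least $e^k$ elements $u\in\mathbf W$ that satisfy both norm bounds of the lemma.

It remains to move them into $\mathcal D^0$. Fix a smooth function $\chi:\R\to[0,1]$ that is supported in $(0,1/2)$ and equals one on $[1/8,3/8]$. Put $\omega(x)=\chi(x)-\chi(x-1/2)$ and
\[
(\mathcal Lu)(x)=u(4x)\prod_{j=1}^s\omega(x_j).
\]
The function $\mathcal Lu$ vanishes outside $[0,1]^s$. It integrates to zero in each variable, because $u(4x)$ has period $1/4$. For every periodic $u$, we have $\|\mathcal Lu\|_4\le\|u\|_4$ and $\|\mathcal Lu\|_2\ge2^{-s}\|u\|_2$.

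On $[0,1]$, the kernel is $F(x)=1+2\pi^2(x^2-x+1/6)$. So $x\mapsto\omega(x)F(4x-t)$ is supported in $(0,1)$, and its second derivative is a signed measure $\mu_t$ with $\sup_t\|\mu_t\|<\infty$. It therefore equals $\int(x-y)_+\,d\mu_t(y)$ on $\R$. Taking products over the coordinates and integrating against $\varphi$ shows that $\mathcal L(\mathbf W)\subseteq C_s\mathcal D^0$. The functions $\mathcal Lu/C_s$ form the required set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outlier}]
In this proof, $\lesssim$ hides a factor $C(\log n)^C$. We construct an $n\times n$ matrix $H$ such that $Ha=a$ for $a\in\A$, the Frobenius norm satisfies $\|H\|_F^2\lesssim2^\ell$, and
\begin{equation}\label{eq:smoother}
|f-Hf|^2\lesssim n8^{-\ell},\qquad\max_i|(f-Hf)_i|\lesssim2^{-\ell}\qquad\text{for all }f\in\F(1).
\end{equation}
A single projection may fail the last bound at points of high leverage, so we treat those points recursively.

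Let $N=C_sp2^\ell w_\ell$ be the dimension bound in Proposition~\ref{prop:dec}, and let $I_0=\{1,\dots,n\}$. Given a nonempty set $I_m$, apply the proposition to the empirical measure of the points indexed by $I_m$. Let $\Pi_m$ be the orthogonal projection of $\R^{I_m}$ onto the resulting space $\cE_m$, and let
\[
I_{m+1}=\{i\in I_m:(\Pi_m)_{ii}>2N/|I_m|\}.
\]
Since $\operatorname{tr}\Pi_m\le N$, we have $|I_{m+1}|\le|I_m|/2$. The process thus stops after at most $1+\log_2n$ steps. For $i\in I_m\setminus I_{m+1}$, define $(Hf)_i=(\Pi_m(f|_{I_m}))_i$. Then $H$ fixes $\A$, and $\|H\|_F^2\le\sum_m\operatorname{tr}\Pi_m\lesssim2^\ell$.

For each $m$, a function $f\in\F(1)$ is the sum of an element of $\cE_m$ and a function $h_m$ with
\[
\|h_m\|_\infty\le C_s2^{-\ell}w_\ell,\qquad\sum_{i\in I_m}h_m(x^{(i)})^2\le C_s|I_m|8^{-\ell}w_\ell .
\]
On $I_m\setminus I_{m+1}$, we have $f-Hf=h_m-\Pi_mh_m$. Summing squares over $m$ gives the first bound in \eqref{eq:smoother}. The second follows because, for $i\in I_m\setminus I_{m+1}$,
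\[
|(\Pi_mh_m)_i|\le(2N/|I_m|)^{1/2}\big(C_s|I_m|8^{-\ell}w_\ell\big)^{1/2}\lesssim2^{-\ell}.
\]

Now $2\ip\eta{Hf}-|f|^2\le|H^T\eta|^2$, so
\[
Z(\eta,V)\le|H^T\eta|^2+2V\sup_{S,t}|\ip\eta{(I-H)K_{S,t}}| .
\]
The first term has expectation at most $v\|H\|_F^2\lesssim v2^\ell$. The vector $K_{S,t}\in\R^n$ is affine in each $t_j$ between consecutive points of $\{0,1,x_j^{(1)},\dots,x_j^{(n)}\}$. Hence the supremum is a maximum over at most $p(n+2)^s$ pairs $(S,t)$.

Lemma 8 of \citet{CCK} states that independent centered vectors $Y_i\in\R^m$, $m\ge2$, satisfy
\[
\E\max_j\Big|\sum_iY_{ij}\Big|\le C\Big(\max_j\sum_i\E Y_{ij}^2\Big)^{1/2}\sqrt{\log m}+C\Big(\E\max_{i,j}Y_{ij}^2\Big)^{1/2}\log m .
\]
With \eqref{eq:smoother}, this bounds the expectation of the second term by $(vn)^{1/2}8^{-\ell/2}+\tau2^{-\ell}$, up to a factor $C(\log n)^C$.
\end{proof}

\end{document}
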